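\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\bolda}{{\boldsymbol a}}
\newcommand{\boldb}{{\boldsymbol b}}
\newcommand{\boldc}{{\boldsymbol c}}
\newcommand{\boldk}{{\boldsymbol k}}
\newcommand{\boldl}{{\boldsymbol l}}
\newcommand{\boldn}{{\boldsymbol n}}
\newcommand{\boldv}{{\boldsymbol v}}
\newcommand{\boldw}{{\boldsymbol w}}
\newcommand{\boldx}{{\boldsymbol x}}
\newcommand{\boldy}{{\boldsymbol y}}
\newcommand{\boldz}{{\boldsymbol z}}
\newcommand{\zero}{{\boldsymbol 0}}

\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\darg}{darg}
\DeclareMathOperator{\Eis}{Eis}
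\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Av}{Av}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\begin{document}

\title[Modular regulators and Fourier series]{Modular regulators and Fourier series in the elliptic parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 19F27; Secondary 11F67, 11G16, 11G55}
\keywords{Regulators; modular units; modular curves; Kronecker limit formula; $L$-functions}

\begin{abstract}
We give a short proof of the theorem of Brunault and Zudilin which evaluates the Goncharov regulator integral of Brunault's $K_4$ classes on modular curves. Both sides of their formula are expanded in Fourier series with respect to the elliptic parameters. By an elementary identity, the relevant Fourier coefficients of the regulator form are multiples of $\sin^4\phi\,d\phi$, where $\phi$ is the angle between two lattice vectors, plus the differential of an explicit function. The angle produces the $L$-value, and the explicit function produces $\zeta(3)$.
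\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a direct proof of the formula of Brunault and Zudilin \cite{BZ23} for the Goncharov regulator on $K_4^{(3)}(Y(N))$, where $Y(N)$ is the modular curve of full level $N$.

To each pair $\bolda,\boldb\in(\Z/N\Z)^2$, Brunault \cite{Bru20} attaches a cocycle $\tilde\xi(\bolda,\boldb)$ in the weight $3$ polylogarithmic complex of $Y(N)$. Goncharov's map $r_3(2)$ from \cite{Gon02} turns it into a real $1$-form on the upper half-plane $\h$; we recall both constructions in Section~\ref{form}. The same pair indexes one of Beilinson's classes, whose regulator is represented by a form $\Eis^{0,0,1}_{\mathcal D}(\bolda,\boldb)$ \cite[Proposition 2.4.2]{Wan20}. We are interested in the integrals
\[
\mathcal G(\bolda,\boldb)=\int_0^{i\infty} r_3(2)(\tilde\xi(\bolda,\boldb))
\quad\text{and}\quad
\mathcal B(\bolda,\boldb)=\int_0^{i\infty}\Eis^{0,0,1}_{\mathcal D}(\bolda,\boldb)
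\]
along the imaginary axis. The second was computed by Wang \cite{Wan20} and the first in \cite{BZ23}. The latter result underlies the evaluation of the Mahler measure of $(1+x)(1+y)+z$ in \cite{Bru23}.

The proof in \cite{BZ23}, which is the only one known to us, has many stages. It sets up regularised iterated integrals and writes $\mathcal G(\bolda,\boldb)$ as a combination of triple Eisenstein values, using shuffle relations, a case analysis of dilogarithms at a cusp and a three-term relation of Boisan \cite{Boi26}. This expression is differentiated in an elliptic parameter and simplified by a Borisov--Gunnells relation of weight~$3$. The Rogers--Zudilin method and two further Borisov--Gunnells relations then bring the derivative to a shape that can be integrated back.

We use none of these tools. In Section~\ref{form} we extend the regulator form to all real parameters with $\bolda,\boldb,\bolda+\boldb\ne\zero$. In Section~\ref{fourier} we compute its Fourier coefficients with respect to $(\bolda,\boldb)$, by means of an identity for four complex numbers with sum zero. The coefficients have explicit primitives, so that integrating them in Section~\ref{axis} amounts to taking limits. In Section~\ref{L-value} we read off the Fourier coefficients of the $L$-value from Kronecker's expansion of a theta quotient, and in Section~\ref{compare} we compare the two answers.

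To state the results, put $e(t)=e^{2\pi it}$ and $q^t=e(t\tau)$. For non-zero $x_1,x_2\in\Z/N\Z$, consider the weight $1$ Eisenstein series
\[
G^{(1);N}_{x_1,x_2}(\tau)=\sum_{\substack{m,n\ge1\\(m,n)\equiv(x_1,x_2)\bmod N}}q^{mn/N}-\sum_{\substack{m,n\ge1\\(m,n)\equiv-(x_1,x_2)\bmod N}}q^{mn/N}.
\]
The $L$-function of a modular form $f=\sum_{n\ge0}f_nq^{n/N}$ is $L(f,s)=\sum_{n\ge1}f_n(n/N)^{-s}$, continued analytically. With $B_1(t)=t-\frac12$, $B_2(t)=t^2-t+\frac16$ and $\{\,\cdot\,\}$ the fractional part, let
\[
\beta(u,v)=B_2(\{u\})+B_2(\{v\})+4B_1(\{u\})B_1(\{v\}).
\]

\begin{thm}[Brunault--Zudilin]\label{main 1}
Let $\bolda=(a_1,a_2)$ and $\boldb=(b_1,b_2)$ be elements of $(\Z/N\Z)^2$, and suppose that no coordinate of $\bolda$, $\boldb$ or $\bolda+\boldb$ is zero. Put
\[
f_{\bolda,\boldb}=G^{(1);N}_{a_1,b_2}G^{(1);N}_{b_1,-a_2}+G^{(1);N}_{a_1,-b_2}G^{(1);N}_{b_1,a_2}.
\]
Then
\[
\mathcal G(\bolda,\boldb)=\frac{3\pi^2}{N}L'(f_{\bolda,\boldb},-1)-\frac{\zeta(3)}4\Bigl(\beta\bigl(\tfrac{a_1}N,\tfrac{b_1}N\bigr)-\beta\bigl(\tfrac{a_2}N,\tfrac{b_2}N\bigr)\Bigr).
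\]
\end{thm}

As in \cite{BZ23}, Wang's formula converts this into a comparison of the two regulators.

\begin{thm}[Brunault--Zudilin]\label{main 2}
Under the same assumptions,
\[
\mathcal G(\bolda,\boldb)=\frac{N^2}{6}\mathcal B(\bolda,\boldb)-\frac{\zeta(3)}4\Bigl(\beta\bigl(\tfrac{a_1}N,\tfrac{b_1}N\bigr)-\beta\bigl(\tfrac{a_2}N,\tfrac{b_2}N\bigr)\Bigr).
\]
\end{thm}

Apart from the construction of $\tilde\xi(\bolda,\boldb)$, our proof of Theorem~\ref{main 1} quotes only classical facts about elliptic and theta functions. Several of its ideas are borrowed. From \cite{BZ23} we take the use of real parameters, and the use of the symmetry in $\bolda,\boldb$ and of the vanishing at $\bolda=\boldb$ to remove a final ambiguity. The integral $T$ of Section~\ref{form} is, up to normalisation, one of Goncharov's Hodge correlators \cite{Gon19}, and its relation to the dilogarithm goes back to his Chow dilogarithm \cite[Section 2.2]{Gon08}. The averaging in Proposition~\ref{pro D} is modelled on Brunault's proof of \cite[Theorem 3.3]{Bru20}. Goncharov also showed that Hodge correlators on an elliptic curve are lattice sums \cite[Section 11.2]{Gon19} and that they satisfy quadratic differential equations; this is what suggested Lemma~\ref{lem rational}. Differentiating such lattice sums in $\tau$ and simplifying by partial fractions is a standard technique for modular graph forms \cite{DG18}.

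\section{The regulator form with real parameters}\label{form}

\subsection{Siegel units}
Let $\T=(\R/\Z)^2$ and $y=\im\tau$. The map $\boldx\mapsto x_1\tau+x_2$ identifies $\T$ with $\C/(\Z\tau+\Z)$. This orients $\T$ by $dx_2\wedge dx_1$ and gives a meaning to the Weierstrass function $\wp(\boldx)$. We embed $(\Z/N\Z)^2$ in $\T$ by dividing by $N$. For $\boldx\ne\zero$ in $\T$, with $0\le x_1<1$, put
\begin{equation}\label{siegel}
g_\boldx=q^{B_2(x_1)/2}\prod_{n\ge0}\bigl(1-q^{n+x_1}e(x_2)\bigr)\prod_{n\ge1}\bigl(1-q^{n-x_1}e(-x_2)\bigr),
\qquad \gamma_\boldx=\log|g_\boldx|.
\end{equation}
For $\boldk\in\Z^2$, put
\[
e_\boldk(\boldx)=e(k_1x_2-k_2x_1),\qquad
\lambda_\boldk=\frac{k_1\tau+k_2}{\sqrt y},\qquad
p_\boldk=\frac1{|\lambda_\boldk|^2}\quad(\boldk\ne\zero),\qquad p_\zero=0.
\]
We need three classical facts; see \cite[Chapters 18--20]{Lan87}.
\begin{itemize}
\item[(a)] The function $\gamma_\boldx(\tau)$ is even in $\boldx$ and smooth in $(\boldx,\tau)$ for $\boldx\ne\zero$, and $\gamma_\boldx-\log|x_1\tau+x_2|$ is smooth near $\boldx=\zero$. In particular $\partial\gamma_\boldx/\partial\tau$ is bounded in $\boldx$, locally uniformly in $\tau$.
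\item[(b)] For $\boldx\ne\zero$, the difference $\log|\wp(\boldw)-\wp(\boldx)|-(\gamma_{\boldw-\boldx}+\gamma_{\boldw+\boldx}-2\gamma_\boldw)$ does not depend on $\boldw$.
\item[(c)] (Kronecker's second limit formula.) The Fourier series of $\boldx\mapsto\gamma_\boldx$ is $-\frac1{2\pi}\sum_\boldk p_\boldk e_\boldk$.
\end{itemize}
It follows from (c) that $\gamma_{(x_1,x_2)}(-1/\tau)=\gamma_{(x_2,-x_1)}(\tau)$.

\subsection{Brunault's cocycle}
Throughout, $\boldc=-\bolda-\boldb$, and $\Av$ denotes the average over $(\Z/N\Z)^2$ in the variables indicated. Let
\[
u(\boldx,\boldy,\boldz)=\frac{\wp(\boldz)-\wp(\boldx)}{\wp(\boldy)-\wp(\boldx)};
\]
this is $u(\zero,\boldx,\boldy,\boldz)$ in the notation of \cite{Bru20}. For $\bolda,\boldb\in(\Z/N\Z)^2$, the cocycle is $\tilde\xi(\bolda,\boldb)=\sum_im_i\{u_i\}_2\otimes(g_\boldb/g_\bolda)$, where
\begin{multline}\label{triang}
\sum_im_i\{u_i\}_2=\Av_\boldx\{u(\boldx,\bolda-\boldx,\boldb+\boldx)\}_2\\
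-\tfrac14\Av_{\boldx,\boldy}\bigl(\{u(\bolda,\boldc+2\boldx,\boldy)\}_2+\{u(\boldc,\boldb+2\boldx,\boldy)\}_2+\{u(\boldb,\bolda+2\boldx,\boldy)\}_2\bigr).
\end{multline}
A term counts as zero unless $\zero$ and its three arguments are distinct in $\T/{\pm1}$. The construction rests on the relation
\[
\sum_im_i\,u_i\wedge(1-u_i)=g_\bolda\wedge g_\boldb+g_\boldb\wedge g_\boldc+g_\boldc\wedge g_\bolda
\]
in $\Lambda^2\mathcal O(Y(N))^\times\otimes\Q$ \cite[Theorem 3.3]{Bru20}. Goncharov's map is
\[
r_3(2)(\{u\}_2\otimes g)=-D(u)\darg g+\tfrac13\log|g|\,\bigl(\log|1-u|\dlog|u|-\log|u|\dlog|1-u|\bigr),
\]
where $D$ is the Bloch--Wigner dilogarithm. Hence $r_3(2)(\tilde\xi(\bolda,\boldb))$ is the form
\begin{equation}\label{rho}
\rho(\bolda,\boldb)=-\mathcal D\,\darg(g_\boldb/g_\bolda)+\tfrac13(\gamma_\boldb-\gamma_\bolda)\,\alpha
\end{equation}
on $\h$, where $\mathcal D=\sum_im_iD(u_i)$ and
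\[
\alpha=(\gamma_\boldb\,d\gamma_\bolda-\gamma_\bolda\,d\gamma_\boldb)+(\gamma_\boldc\,d\gamma_\boldb-\gamma_\boldb\,d\gamma_\boldc)+(\gamma_\bolda\,d\gamma_\boldc-\gamma_\boldc\,d\gamma_\bolda).
\]

\subsection{The sum of dilogarithms}
Only $\mathcal D$ in \eqref{rho} involves the level. To remove this dependence, fix $\tau$ and define
\[
T(\boldx,\boldy,\boldz)=-\frac1\pi\int_{\boldw\in\T}\gamma_{\boldw-\boldx}\;d\gamma_{\boldw-\boldy}\wedge d\gamma_{\boldw-\boldz}\qquad(\boldx,\boldy,\boldz\in\T),
\]
the differentials being taken in $\boldw$. The integrand is zero if $\boldy=\boldz$. Otherwise it is $O(r^{-1}|\log r|)$ at distance $r$ from a singular point, so the integral converges absolutely. Near a triple of distinct points the integrand stays bounded in $L^{3/2}(\T)$, so $T$ is continuous there, jointly with $\tau$.

Clearly $T$ is unchanged when its three arguments are translated together or negated together, and it changes sign when $\boldy$ and $\boldz$ are swapped. It also changes sign when $\boldx$ and $\boldy$ are swapped, by Stokes' theorem for $\gamma_{\boldw-\boldx}\gamma_{\boldw-\boldy}\,d\gamma_{\boldw-\boldz}$. Indeed, the tangential derivative of $\gamma_{\boldw-\boldz}$ is bounded on a small circle of radius $r$ centred at any of the three points, so the boundary terms are $O(r\log^2r)$. Thus $T$ is alternating, and the function
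\[
T^+(\boldx,\boldy,\boldz)=T(\boldx,\boldy,\boldz)+T(-\boldx,\boldy,\boldz)+T(\boldx,-\boldy,\boldz)+T(\boldx,\boldy,-\boldz)=\tfrac12\sum_{\pm}T(\pm\boldx,\pm\boldy,\pm\boldz)
\]
is alternating and even in each argument.

\begin{lem}\label{lem D}
If $\zero,\boldx,\boldy,\boldz$ are distinct in $\T/{\pm1}$, then
\[
D(u(\boldx,\boldy,\boldz))=T^+(\boldx,\boldy,\boldz)-T^+(\zero,\boldy,\boldz)-T^+(\boldx,\zero,\boldz)-T^+(\boldx,\boldy,\zero).
\]
Otherwise the right-hand side is zero.
\end{lem}

\begin{proof}
The last claim follows from the symmetries of $T^+$. Let $\omega=\dlog|w|\wedge\dlog|w-1|$ on $\C$. Complex conjugation shows that $\int_\C\omega=0$. From $dD=\log|w|\darg(1-w)-\log|1-w|\darg w$ we get $d{*}dD=-2\omega$, so Green's formula gives
\[
D(u)=-\frac1\pi\int_\C\log|w-u|\;\omega\qquad(u\ne0,1).
\]
The points $0,1,\infty$ contribute nothing, because $D=O(r|\log r|)$ and $dD=O(|\log r|)$ in a local coordinate at each of them. Now pull the integral back by the degree $2$ map $\boldw\mapsto u(\boldx,\boldy,\boldw)$. The functions $w-u$, $w$, $w-1$ become constant multiples of $\wp-\wp(\boldz)$, $\wp-\wp(\boldx)$, $\wp-\wp(\boldy)$. Substitute (b), in which the additive constants can be ignored since $\int_\C\omega=0$, and expand.
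\end{proof}

\begin{pro}\label{pro D}
For $\bolda,\boldb\in(\Z/N\Z)^2$, we have $\mathcal D=T(\zero,-\bolda,\boldb)$.
\end{pro}

\begin{proof}
Apply Lemma~\ref{lem D} to each term of \eqref{triang}, and put
\[
\Theta=\Av_\boldx\bigl(T(\zero,\boldc,\boldb+2\boldx)+T(\zero,\boldb,\bolda+2\boldx)+T(\zero,\bolda,\boldc+2\boldx)\bigr).
\]
In the first average of \eqref{triang}, the three terms with an argument $\zero$ disappear, because they change sign when $\boldx$ is replaced by $\bolda-\boldb-\boldx$, $-\boldb-\boldx$ and $\bolda-\boldx$ respectively. By translation invariance, the remaining term is
\begin{multline*}
T^+(\boldx,\boldx-\bolda,\boldx+\boldb)=T(\zero,-\bolda,\boldb)-T(\zero,\boldc,-\boldb-2\boldx)\\
-T(\zero,\boldb,\bolda-2\boldx)-T(\zero,\bolda,\bolda-\boldb-2\boldx).
\end{multline*}
Since $-\boldb\equiv\boldb$ and $\bolda-\boldb\equiv\boldc$ modulo $2(\Z/N\Z)^2$, its average is $T(\zero,-\bolda,\boldb)-\Theta$.

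Next, $T(\boldv,\boldw,\boldy)=T(\boldw,\boldv,\boldv+\boldw-\boldy)$ shows that $\Av_\boldy T(\boldv,\boldw,\boldy)=0$ for all $\boldv,\boldw\in(\Z/N\Z)^2$. Therefore
\[
\Av_{\boldx,\boldy}D(u(\bolda,\boldc+2\boldx,\boldy))=-\Av_\boldx T^+(\bolda,\boldc+2\boldx,\zero)=-4\Av_\boldx T(\zero,\bolda,\boldc+2\boldx).
\]
The other two terms are similar, so the second line of \eqref{triang} contributes $+\Theta$.
\end{proof}

\subsection{Interpolation}\label{interp}
For all $\bolda,\boldb\in\T$ with $\bolda,\boldb,\boldc\ne\zero$, we now define $\mathcal D=T(\zero,-\bolda,\boldb)$, and we define $\rho(\bolda,\boldb)$ by \eqref{rho}. Both $\mathcal D$ and $\alpha$ are antisymmetric in $\bolda,\boldb$, so that
\begin{equation}\label{sym}
\rho(\boldb,\bolda)=\rho(\bolda,\boldb)=\rho(-\bolda,-\boldb),\qquad\rho(\bolda,\bolda)=0.
\end{equation}
By Proposition~\ref{pro D} and the density of torsion points, $|\mathcal D|\le\frac74\max|D|$ for all $\bolda,\boldb,\tau$. Together with (a), this shows that $\rho$ is integrable over $(\bolda,\boldb)\in\T^2$, locally uniformly in~$\tau$. Thus
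\[
\mathcal G_Y(\bolda,\boldb)=\int_{i/Y}^{iY}\rho(\bolda,\boldb)\qquad(Y\ge1)
\]
belongs to $L^1(\T^2)$, and its Fourier coefficients are the integrals of those of $\rho$.

Let $U\subset\T^2$ be the open set on which no coordinate of $\bolda,\boldb,\boldc$ is zero. On a compact subset of $U$, and for $\boldx\in\{\bolda,\boldb,\boldc\}$, the product \eqref{siegel} shows that $\log g_\boldx(iy)+\pi B_2(\{x_1\})y$ and its derivative are $O(e^{-\varepsilon y})$ as $y\to\infty$, for some $\varepsilon>0$. The main terms cancel in $\alpha$ and do not affect $\darg g_\boldx$, so $\rho=O(y^2e^{-\varepsilon y})\,dy$ on the imaginary axis. The substitution $\tau\mapsto-1/\tau$ gives the corresponding estimate at $0$. Hence $\mathcal G_Y$ converges locally uniformly on $U$, as $Y\to\infty$, to a continuous function $\mathcal G$. At torsion points this is the integral of Theorem~\ref{main 1}.

\section{The Fourier coefficients of the regulator form}\label{fourier}

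\subsection{Two rational identities}
Let $\nabla=2iy\,\partial/\partial\tau$, and put $z_\boldk=\bar\lambda_\boldk/\lambda_\boldk$ for $\boldk\ne\zero$. Direct calculation gives
\begin{equation}\label{rules}
\nabla p_\boldk=z_\boldk p_\boldk,\qquad 2i\,\nabla\arg\lambda_\boldk=1-z_\boldk,\qquad\lambda_\boldk\bar\lambda_\boldl-\bar\lambda_\boldk\lambda_\boldl=2i\det(\boldk,\boldl).
\end{equation}
We write
\[
t(\boldk,\boldl)=2i\det(\boldk,\boldl)\,p_\boldk p_\boldl p_{\boldk+\boldl},\qquad[f,g]=3f\,\nabla g-g\,\nabla f.
\]
Given vectors $\boldk_j$, we abbreviate $\lambda_{\boldk_j},p_{\boldk_j},z_{\boldk_j}$ to $\lambda_j,p_j,z_j$. To a quadruple $(\boldk_1,\boldk_2,\boldk_3,\boldk_4)$ with sum zero we attach three functions of $\tau$:
\begin{align*}
R&=[t(\boldk_3,\boldk_4),p_1-p_2]+[t(\boldk_1,\boldk_2),p_3-p_4],\\
h&=\det(\boldk_1,\boldk_2)\det(\boldk_3,\boldk_4)\,p_1p_2p_3p_4\,p_{\boldk_1+\boldk_2},\\
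\Omega&=p_1p_2p_3p_4\,\det\bigl(z_j,\,1,\,\lambda_j,\,\bar\lambda_j\bigr)_{1\le j\le4},
\end{align*}
with $\Omega=0$ if one of the vectors is zero. Note that $\Omega$ is alternating in the four vectors.

\begin{lem}\label{lem rational}
\textup{(i)} If $\boldk_1+\boldk_2+\boldk_3=\zero$, then
\[
\nabla t(\boldk_1,\boldk_2)=(p_1\nabla p_2-p_2\nabla p_1)+(p_2\nabla p_3-p_3\nabla p_2)+(p_3\nabla p_1-p_1\nabla p_3).
\]
\textup{(ii)} If $\boldk_1,\dots,\boldk_4$ are non-zero with sum zero, and $\boldk_1+\boldk_2\ne\zero$, then $R=\Omega-8\nabla h$.
\end{lem}

\begin{proof}
In (i) we may assume that the vectors are non-zero, as otherwise both sides vanish. After applying \eqref{rules}, each claim is an identity between the complex numbers $\lambda_j$ and their conjugates, and it is homogeneous under multiplication of all $\lambda_j$ by an element of $\C^\times$. So we may assume that $\lambda_1+\lambda_2=1$. Put
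\[
A=\lambda_1\bar\lambda_2-\bar\lambda_1\lambda_2,\quad S=|\lambda_1|^2-|\lambda_2|^2,\quad Z=z_1+z_2,\quad W=|\lambda_2|^2z_1-|\lambda_1|^2z_2.
\]
Then $\lambda_1=\bar\lambda_1+A$, $\lambda_2=\bar\lambda_2-A$, $\lambda_1-\lambda_2=S+A$ and $\bar\lambda_1-\bar\lambda_2=S-A$. We have
\begin{equation}\label{minors}
z_1\bar\lambda_2-z_2\bar\lambda_1=W,\qquad z_1\lambda_2-z_2\lambda_1=W-AZ,\qquad z_1-z_2=W-AZ+S-A.
\end{equation}
Indeed, both sides of the first equation are $z_1z_2(\lambda_2-\lambda_1)$. The second follows from the first, and the third from the second by adding $z_1\lambda_1-z_2\lambda_2=S-A$. Divided by $p_1p_2$, claim (i) reads $A(Z+1)=z_2-z_1+S+W$, which is the third equation.

For (ii), let $A',S',Z',W'$ be the same quantities for the pair $(-\lambda_3,-\lambda_4)$, whose sum is also $1$. The definitions give
\begin{equation}\label{R+h}
\frac{R+8\nabla h}{p_1p_2p_3p_4}=3A'W+A'S(Z'+1)+3AW'+AS'(Z+1)-2AA'(Z+Z'+1).
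\end{equation}
Expand the determinant in $\Omega$ along its first column. For $j=1,2$, the minor formed by the rows $j,3,4$ of the other columns is $A'-(S'-A')\lambda_j+(S'+A')\bar\lambda_j$. By \eqref{minors}, the entries $z_1$ and $z_2$ therefore contribute
\begin{multline*}
A'(W-AZ+S-A)-(S'-A')(W-AZ)+(S'+A')W\\
=3A'W+AS'Z+A'S-AA'(2Z+1).
\end{multline*}
The entries $z_3$ and $z_4$ contribute the same expression with primed and unprimed letters exchanged. The sum of the two contributions is \eqref{R+h}.
\end{proof}

\subsection{The computation}
For a function or form $\Phi$ depending on $(\bolda,\boldb)\in\T^2$, we write $\widehat\Phi(\boldk,\boldl)$ for the coefficient of $e_\boldk(\bolda)e_\boldl(\boldb)$ in its Fourier series.

\begin{pro}\label{pro rho}
Let $\boldk,\boldl\ne\zero$, and put $\Delta=\det(\boldk,\boldl)$ and $\phi=\arg(\lambda_\boldk/\lambda_\boldl)$. Then
\begin{equation}\label{rho hat}
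\pi^3\,\widehat\rho(\boldk,\boldl)=\Delta\,p_\boldk^2p_\boldl^2\,d\phi+\tfrac13\,dH_{\boldk,\boldl}+\tfrac16\,dJ_{\boldk,\boldl}
\end{equation}
on $\h$, where
\[
H_{\boldk,\boldl}=p_\boldk p_\boldl\sum_{\boldn\in\Z^2}\det(\boldn,\boldk)\det(\boldn,\boldl)\,p_\boldn p_{\boldn-\boldk}p_{\boldn-\boldl},\qquad J_{\boldk,\boldl}=\Delta^2p_\boldk^2p_\boldl^2p_{\boldk-\boldl}.
\]
\end{pro}

\begin{proof}
Both sides are real $1$-forms, the left-hand side by \eqref{sym}. So it suffices to compare their values on the vector field $\nabla$. By the Cauchy--Riemann equations,
\begin{equation}\label{rho nabla}
\rho(\nabla)=i\mathcal D\cdot\nabla(\gamma_\boldb-\gamma_\bolda)+\tfrac13(\gamma_\boldb-\gamma_\bolda)\cdot\alpha(\nabla).
\end{equation}
We claim that, for arbitrary $\boldk,\boldl\in\Z^2$,
\begin{equation}\label{D hat}
4\pi^2i\,\widehat{\mathcal D}(\boldk,\boldl)=t(\boldk,-\boldl),\qquad4\pi^2\,\widehat{\alpha(\nabla)}(\boldk,\boldl)=-\nabla t(\boldk,-\boldl).
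\end{equation}
We have $\mathcal D=-\frac1\pi\int\gamma_\boldw\,d\gamma_{\boldw+\bolda}\wedge d\gamma_{\boldw-\boldb}$ and $de_\boldk\wedge de_{-\boldl}=-4\pi^2\det(\boldk,\boldl)\,e_{\boldk-\boldl}\,dw_2\wedge dw_1$. As $\gamma$ and its gradient are integrable, Fubini's theorem and (c) give $\widehat{\mathcal D}(\boldk,\boldl)=-\det(\boldk,\boldl)\,p_\boldk p_\boldl p_{\boldk-\boldl}/(2\pi^2)$, which is the first formula. For the second, (a) allows us to apply $\nabla$ to (c) coefficient by coefficient. Each bracket in $\alpha$ involves two of $\bolda,\boldb,\boldc$, which serve as coordinates on $\T^2$, and
\[
e_\boldk(\bolda)e_\boldl(\boldb)=e_{\boldl-\boldk}(\boldb)e_{-\boldk}(\boldc)=e_{-\boldl}(\boldc)e_{\boldk-\boldl}(\bolda).
\]
The second formula is then Lemma~\ref{lem rational}(i) for the triple $(\boldk,-\boldl,\boldl-\boldk)$.

The four factors in \eqref{rho nabla} lie in $L^2(\T^2)$, so we may multiply their Fourier series. This gives
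\[
-24\pi^3\,\widehat{\rho(\nabla)}(\boldk,\boldl)=\sum_{\boldn}\bigl([-t(\boldn,-\boldl),p_{\boldn-\boldk}]+[t(\boldk,-\boldn),p_{\boldl-\boldn}]\bigr).
\]
Consider the quadruples
\[
Q_\boldn=(\boldk_1,\boldk_2,\boldk_3,\boldk_4)=(\boldn-\boldk,\;\boldk,\;\boldl-\boldn,\;-\boldl),
\]
for which $t(\boldk_1,\boldk_2)=t(\boldk,-\boldn)$ and $t(\boldk_3,\boldk_4)=-t(\boldn,-\boldl)$. These two functions, $\Omega(Q_\boldn)$ and $h(Q_\boldn)$ are $O(|\boldn|^{-3})$ together with their first derivatives, locally uniformly in $\tau$. The first three sum to zero over $\boldn$, since they change sign when $\boldn$ is replaced by $\boldk-\boldn$, $\boldl-\boldn$ and $\boldk+\boldl-\boldn$ respectively; the last substitution swaps $\boldk_1$ and $\boldk_3$. The fourth sums to $H_{\boldk,\boldl}$. As $p_2$ and $p_4$ do not depend on $\boldn$, we obtain
\begin{equation}\label{sum R}
-24\pi^3\,\widehat{\rho(\nabla)}(\boldk,\boldl)=\sum_\boldn R(Q_\boldn)=-8\nabla H_{\boldk,\boldl}+\sum_\boldn(R-\Omega+8\nabla h)(Q_\boldn).
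\end{equation}

By Lemma~\ref{lem rational}(ii), only $\boldn\in\{\zero,\boldk,\boldl\}$ can contribute to the last sum. Put $\Omega_0=\Omega(\boldk,-\boldk,\boldl,-\boldl)$. Adding and subtracting rows in pairs and using \eqref{rules}, we find
\[
\Omega_0=8i\Delta\,p_\boldk^2p_\boldl^2\,(z_\boldl-z_\boldk)=-16\Delta\,p_\boldk^2p_\boldl^2\,\nabla\phi.
\]
If $\boldk=\boldl$, the exceptional terms vanish, as do $\Delta$ and $J_{\boldk,\boldl}$, and we are done. Let $\boldk\ne\boldl$. At $\boldn=\zero$ we have $R=h=0$, and the contribution is $-\Omega(-\boldk,\boldk,\boldl,-\boldl)=\Omega_0$. At $\boldn=\boldk$ and $\boldn=\boldl$ we have $\Omega=h=0$, and a second application of Lemma~\ref{lem rational}(ii) gives
\[
R(Q_\boldk)+R(Q_\boldl)=[t(\boldk,-\boldl),p_\boldk-p_\boldl]=\tfrac12R(\boldk,-\boldl,-\boldk,\boldl)=\tfrac12\Omega_0-4\nabla J_{\boldk,\boldl}.
\]
Thus \eqref{sum R} equals $\frac32\Omega_0-8\nabla H_{\boldk,\boldl}-4\nabla J_{\boldk,\boldl}$, which proves \eqref{rho hat}.
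\end{proof}

\section{Integrating along the imaginary axis}\label{axis}

We first find the limits of $H_{\boldk,\boldl}$ and $J_{\boldk,\boldl}$ at infinity.

\begin{lem}\label{lem cusp}
For $\boldk,\boldl\ne\zero$ and $y\ge1$, we have $0\le J_{\boldk,\boldl}(iy)\le\Delta^2/y$, and $H_{\boldk,\boldl}(iy)$ is bounded by an absolute constant. Moreover,
\[
\lim_{y\to\infty}H_{\boldk,\boldl}(iy)=\begin{cases}\dfrac{3\pi\zeta(3)}{4k_2l_2}&\text{if }k_1=l_1=0,\\[2mm]0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
Here $p_\boldn=(n_1^2y+n_2^2/y)^{-1}$ for $\boldn\ne\zero$. Hence $p_\boldn\le y$ for all $\boldn$, and $p_\boldn\le1/y$ if $n_1\ne0$. When $\Delta\ne0$, at most one of $\boldk,\boldl,\boldk-\boldl$ has first coordinate zero, which gives the bound on $J_{\boldk,\boldl}$.

The Cauchy--Schwarz inequality and the bound $\det(\boldn,\boldk)^2p_\boldk p_{\boldn-\boldk}\le1$ give
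\[
H_{\boldk,\boldl}^2\le H_{\boldk,\boldk}H_{\boldl,\boldl},\qquad H_{\boldk,\boldk}\le p_\boldk\sum_{\det(\boldn,\boldk)\ne0}p_\boldn p_{\boldn-\boldk}.
\]
The terms with $n_1\notin\{0,k_1\}$ contribute at most $\sum_{n_1\ne0}p_\boldn^2$ to the last sum. This is $O(1/y)$, as one sees by comparing the sum over $n_2$ with an integral. If $k_1=0$ there are no other terms, so $H_{\boldk,\boldk}=O(1)$. If $k_1\ne0$ the other terms contribute at most $4\zeta(2)$, so $H_{\boldk,\boldk}=O(1/y)$. The implied constants are absolute.

It remains to find the limit when $k_1=l_1=0$. In this case
\[
k_2l_2\,H_{\boldk,\boldl}(iy)=\sum_{m\ne0}\frac1y\sum_{n\in\Z}\frac{m^2}{\bigl(m^2+(\frac ny)^2\bigr)\bigl(m^2+(\frac{n-k_2}y)^2\bigr)\bigl(m^2+(\frac{n-l_2}y)^2\bigr)}.
\]
The summand is at most $m^{-2}(1+(n/y)^2)^{-1}$. By dominated convergence, these Riemann sums tend to
\[
\sum_{m\ne0}\int_\R\frac{m^2\,dx}{(m^2+x^2)^3}=\frac{3\pi}8\cdot2\zeta(3).\qedhere
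\]
\end{proof}

Define
\[
\kappa(\boldk,\boldl)=\frac{\sgn(k_1k_2)-\sgn(l_1l_2)}{\det(\boldk,\boldl)^3},\qquad\mathcal Z(\bolda,\boldb)=-\frac{\zeta(3)}4\bigl(\beta(a_1,b_1)-\beta(a_2,b_2)\bigr),
\]
where $\sgn0=0$, and $\kappa(\boldk,\boldl)=0$ if the determinant vanishes.

\begin{pro}\label{pro G}
For $\boldk,\boldl\ne\zero$, we have $\widehat{\mathcal G}_Y(\boldk,\boldl)=O(1+\Delta^2)$ with an absolute implied constant, and
\[
\lim_{Y\to\infty}\widehat{\mathcal G}_Y(\boldk,\boldl)=\frac3{16\pi^2}\,\kappa(\boldk,\boldl)+\widehat{\mathcal Z}(\boldk,\boldl).
\]
\end{pro}

\begin{proof}
We integrate \eqref{rho hat} from $i/Y$ to $iY$. The first term is zero if $\Delta=0$. Otherwise, since $\Delta=|\lambda_\boldk\lambda_\boldl|\sin\phi$, it equals
\[
\Delta^{-3}\sin^4\phi\,d\phi=\Delta^{-3}\,d\bigl(\tfrac38\phi-\tfrac14\sin2\phi+\tfrac1{32}\sin4\phi\bigr).
\]
As $y$ goes from $0$ to $\infty$, the argument of $k_1iy+k_2$ starts at a multiple of $\frac\pi2$ and changes monotonically by $\frac\pi2\sgn(k_1k_2)$. So the integral of the first term is at most $\pi$ in absolute value, and it tends to $\frac{3\pi}{16}\kappa(\boldk,\boldl)$.

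In $H_{\boldk,\boldl}(iy)$ and $J_{\boldk,\boldl}(iy)$, replacing $y$ by $1/y$ has the same effect as swapping the two coordinates of both $\boldk$ and $\boldl$. Lemma~\ref{lem cusp} therefore applies at both ends of the path, and it gives the stated bound. It also shows that the remaining terms contribute to the limit
\[
\frac{\zeta(3)}{4\pi^2k_2l_2}\quad\text{if }k_1=l_1=0,\qquad-\frac{\zeta(3)}{4\pi^2k_1l_1}\quad\text{if }k_2=l_2=0,
\]
and nothing otherwise. This is $\widehat{\mathcal Z}(\boldk,\boldl)$, because $B_1(\{u\})$ has Fourier series $-\sum_{n\ne0}e(nu)/(2\pi in)$, while the $B_2$ terms of $\mathcal Z$ only affect the coefficients with $\boldk=\zero$ or $\boldl=\zero$.
\end{proof}

\section{The Fourier coefficients of the $L$-value}\label{L-value}

Let $\theta$ be the odd Jacobi theta function with zeros at $\Z\tau+\Z$. Kronecker's function is
\begin{equation}\label{kron}
K_{u,v}(\tau)=\frac{\theta'(0)\theta(u+v)}{\pi\,\theta(u)\theta(v)}=\cot\pi u+\cot\pi v+4\sum_{m,n\ge1}\sin\bigl(2\pi(mu+nv)\bigr)\,q^{mn},
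\end{equation}
the expansion being valid for $|\im u|,|\im v|<y$; see \cite[Section 3]{Zag91}. The transformation law of $\theta$ and the theta quotient for $\wp(u)-\wp(v)$ take the form
\begin{equation}\label{kron 2}
K_{u,v}(-1/\tau)=\tau q^{uv}K_{u\tau,v\tau}(\tau),\qquad\pi^2K_{u,v}K_{u,-v}=\wp(u)-\wp(v).
\end{equation}
For $(\bolda,\boldb)\in U$, define
\[
F=K_{a_1,b_2}K_{b_1,-a_2}+K_{a_1,-b_2}K_{b_1,a_2}=\sum_{n\ge0}C_n\,q^n,\qquad\mathcal L(\bolda,\boldb)=-\frac3{32\pi^2}\sum_{n\ge1}\frac{C_n}{n^3}.
\]
The divisor bound gives $C_n=O(n^{3/2})$ locally uniformly on $U$. So $\mathcal L$ is continuous, and it is visibly symmetric in $\bolda,\boldb$.

\begin{lem}\label{lem L}
If $(\bolda,\boldb)\in U$ is $N$-torsion, then $\mathcal L(\bolda,\boldb)=\frac{3\pi^2}NL'(f_{\bolda,\boldb},-1)$.
\end{lem}

\begin{proof}
Let $0<u,v<1$. Expanding the cotangents in $K_{u\tau,v\tau}$ as geometric series, we get from \eqref{kron} and \eqref{kron 2}
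\[
K_{u,v}(-1/\tau)=-2i\tau\Bigl(\sum_{m,n\ge0}q^{(m+u)(n+v)}-\sum_{m,n\ge1}q^{(m-u)(n-v)}\Bigr).
\]
For $(u,v)=(x_1/N,x_2/N)$ the bracket is $G^{(1);N}_{x_1,x_2}(\tau/N)$. Hence $F(i/y)=4y^2f_{\bolda,\boldb}(iy/N)$, and Hecke's argument with Mellin transforms gives the functional equation
\[
N^s(2\pi)^{-s}\Gamma(s)L(f_{\bolda,\boldb},s)=\tfrac14(2\pi)^{s-2}\Gamma(2-s)\sum_{n\ge1}C_nn^{s-2}
\]
near $s=-1$. The right-hand side is finite there and $\Gamma(s)$ has residue $-1$. Therefore $-\frac{2\pi}NL'(f_{\bolda,\boldb},-1)=\frac1{16\pi^3}\sum_{n\ge1}C_nn^{-3}$.
\end{proof}

\begin{pro}\label{pro L}
\textup{(i)} For every smooth function $\varphi$ with compact support in $U$, we have
\[
\int_{\T^2}\mathcal L\,\varphi=\frac3{16\pi^2}\sum_{\boldk,\boldl}\kappa(\boldk,\boldl)\,\widehat\varphi(-\boldk,-\boldl).
\]
\textup{(ii)} If $(\bolda,\bolda)\in U$, then $\mathcal L(\bolda,\bolda)+\mathcal Z(\bolda,\bolda)=0$.
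\end{pro}

\begin{proof}
(i) Away from the integers, $\cot\pi u=-i\sum_m\sgn(m)e(mu)$ in the sense of distributions. So, for each power of $q$ separately, \eqref{kron} reads
\[
K_{u,v}=-i\sum_{m,n\in\Z}(\sgn m+\sgn n)\,e(mu+nv)\,q^{|mn|}.
\]
The two factors of each product in $F$ depend on disjoint sets of variables, so we may multiply these series. The coefficient of $e_\boldk(\bolda)e_\boldl(\boldb)$ in $F$ is then $q^{\nu}$, with $\nu=|k_1l_2|+|k_2l_1|$, multiplied by
\begin{multline*}
(\sgn l_1-\sgn k_2)(\sgn k_1+\sgn l_2)+(\sgn l_1+\sgn k_2)(\sgn k_1-\sgn l_2)\\
=2\bigl(\sgn(k_1l_1)-\sgn(k_2l_2)\bigr).
\end{multline*}
Integrating the series for $\mathcal L$ against $\varphi$ term by term, we obtain
\[
\int_{\T^2}\mathcal L\,\varphi=\frac3{16\pi^2}\sum_{\boldk,\boldl\,:\,\nu>0}\frac{\sgn(k_2l_2)-\sgn(k_1l_1)}{\nu^3}\,\widehat\varphi(-\boldk,-\boldl).
\]
If $\nu=0$, then $\kappa(\boldk,\boldl)=0$. If $k_1k_2l_1l_2>0$, both the fraction and $\kappa(\boldk,\boldl)$ vanish. In the remaining cases $\nu=|\Delta|>0$, and $\sgn\Delta$ is equal to $\sgn(k_1l_2)$ or to $-\sgn(k_2l_1)$. In either case, multiplication by $\sgn\Delta$ turns $\sgn(k_1k_2)-\sgn(l_1l_2)$ into $\sgn(k_2l_2)-\sgn(k_1l_1)$, so the fraction is $\kappa(\boldk,\boldl)$.

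(ii) For $\boldb=\bolda$, we have $\pi^2F=2(\wp(a_1)-\wp(a_2))$ by \eqref{kron 2}. For $n\ge1$, the coefficient of $q^n$ in $\wp(u)$ is $8\pi^2\sum_{m\mid n}m(1-\cos2\pi mu)$ \cite[Chapter 4]{Lan87}. Hence
\[
\mathcal L(\bolda,\bolda)=\frac{3\zeta(3)}{2\pi^2}\sum_{m\ge1}\frac{\cos2\pi ma_1-\cos2\pi ma_2}{m^2}=\frac{3\zeta(3)}2\bigl(B_2(\{a_1\})-B_2(\{a_2\})\bigr).
\]
This is $-\mathcal Z(\bolda,\bolda)$, since $\beta(u,u)=6B_2(\{u\})+\frac13$.
\end{proof}

\section{Comparing the two sides}\label{compare}

\begin{thm}\label{thm real}
We have $\mathcal G=\mathcal L+\mathcal Z$ on $U$.
\end{thm}

\begin{proof}
The function $\mathcal E=\mathcal G-\mathcal L-\mathcal Z$ is continuous and symmetric on $U$. It vanishes on the diagonal by \eqref{sym} and Proposition~\ref{pro L}(ii).

Let $\psi$ be a smooth function on $\T$ with integral zero, such that $\varphi(\boldx,\boldy)=\psi(\boldx)\psi(\boldy)$ has compact support in $U$. Then $\widehat\varphi(\boldk,\boldl)$ vanishes if $\boldk$ or $\boldl$ is zero, so
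\[
\int_{\T^2}(\mathcal G_Y-\mathcal Z)\,\varphi=\sum_{\boldk,\boldl\ne\zero}(\widehat{\mathcal G}_Y-\widehat{\mathcal Z})(\boldk,\boldl)\,\widehat\varphi(-\boldk,-\boldl).
\]
Let $Y\to\infty$. The left-hand side tends to $\int(\mathcal G-\mathcal Z)\varphi$ by Section~\ref{interp}. Since $\widehat\varphi$ decreases rapidly, Propositions~\ref{pro G} and~\ref{pro L}(i) show that the right-hand side tends to $\int\mathcal L\varphi$. Thus $\int\mathcal E\varphi=0$.

Now take $(\bolda,\boldb)\in U$ such that $(\bolda,\bolda)$ and $(\boldb,\boldb)$ also lie in $U$. Let $\psi$ be the difference of two non-negative bump functions of integral $1$, concentrated near $\bolda$ and near $\boldb$. Shrinking their supports, we get
\[
\mathcal E(\bolda,\bolda)+\mathcal E(\boldb,\boldb)-2\mathcal E(\bolda,\boldb)=0,
\]
so $\mathcal E(\bolda,\boldb)=0$. Such pairs are dense in $U$.
\end{proof}

Theorem~\ref{main 1} is the case of $N$-torsion points, by Lemma~\ref{lem L}.

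For Theorem~\ref{main 2} we quote Wang's formula \cite[Example 6.1.5]{Wan20} in the form recorded in \cite{BZ23}: for $\bolda,\boldb\ne\zero$ in $(\Z/N\Z)^2$, the integral $\mathcal B(\bolda,\boldb)$ is the value at $s=-1$ of
\[
\frac{9\pi}{N^3}\,(2\pi)^{-s}\,\Gamma(s)\,L\bigl(G^{(1);N}_{a_2,-b_1}G^{(1);N}_{b_2,a_1}+G^{(1);N}_{a_2,b_1}G^{(1);N}_{b_2,-a_1},\,s\bigr).
\]
The series $G^{(1);N}_{x_1,x_2}$ is symmetric in $x_1,x_2$ and changes sign when both are negated, so the modular form here is $-f_{\bolda,\boldb}$. Hence $\mathcal B(\bolda,\boldb)=18\pi^2N^{-3}L'(f_{\bolda,\boldb},-1)$, and Theorem~\ref{main 2} follows from Theorem~\ref{main 1}.

\section{Conclusion}

The proof locates the two parts of the formula of Brunault and Zudilin. The $L$-value comes from the three degenerate quadruples in \eqref{sum R}, and it records how the angle between two lattice vectors changes along the path. The terms $\zeta(3)B_1B_1$ are the boundary values of $H_{\boldk,\boldl}$ at the two cusps, and the terms $\zeta(3)B_2$ are then forced by the vanishing on the diagonal. This supports the suggestion in \cite{BZ23} that $\zeta(3)$ appears because the path of integration is not closed.

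The hypothesis on the coordinates plays no role in Proposition~\ref{pro rho}, which holds on the whole of $\h$. It is needed only to pass from Fourier coefficients to values. To reach the parameters outside $U$, which Theorem~\ref{main 1} excludes, one would need pointwise limits at the cusps in place of Lemma~\ref{lem cusp}. We have not carried this out.

\end{document}
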